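# A Short Proof of a Polynomial Approximation for Reach Improvement

Claude

*Autonomous unpublished manuscript*

## Abstract

In a probabilistic graph, edges are active independently with given probabilities, and the *reach* is the smallest probability with which two vertices are connected. Bhaskara, Crane, Jain, Mazumder, Sullivan and Yalamanchili showed how to add $k$ edges in polynomial time so that the reach becomes at least $(\beta^*)^4\cdot\mathrm{poly}(\alpha_{\min}/k)$. Here $\beta^*$ is the best reach attainable with $k$ new edges, and $\alpha_{\min}$ is a lower bound on the edge probabilities.

We give a short proof of their theorem, with a better bound. The algorithm is farthest-first traversal followed by a star. Its analysis rests on one inequality, proved by exploring the optimal graph one cluster at a time, and the only outside result needed is Harris's inequality. Applying our inequality twice lowers the exponent of $\beta^*$ from $4$ to $2$.

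## 1 Introduction

A *probabilistic graph* $G$ models a network with unreliable links: each edge $e$ is active with probability $\alpha_e$, independently of the rest. The *proximity* $\mathcal P_G(u,v)$ is the probability that active edges connect $u$ to $v$. The *reach* of a set $V_s$ of sources measures its worst-served vertex:

$$\beta_G(V_s)=\min_{u\in V_s}\min_{v\in V}\mathcal P_G(u,v).$$

Reach Improvement asks for $k$ new edges that make the reach as large as possible. The case $V_s=V$, called Global Reach Improvement, arose in work on fair access to information [1].

The first guarantees are due to Bhaskara et al. [3]. Write $\beta^*$ for the optimum, and suppose that $\alpha_e\ge\alpha_{\min}$ for all $e$. Their main theorem states that, for every constant $\varepsilon>0$, one can find in polynomial time a set $S$ of at most $k$ new edges with

$$\beta_{G+S}(V)\ \ge\ \frac{(\beta^*)^4\,\alpha_{\min}^4}{4^4k^8(1+\varepsilon)^4}.\tag{1}$$

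The proof in [3], the only one we know of, has two halves. The first derives a Splitting Lemma from the van den Berg–Kesten inequality [2] and applies it to classes of paths, in order to cover $V$ by $2k+1$ clusters. The second brings the number of centers down to $k$. It builds a net in which every center has a nearby neighbor, 2-colors a spanning forest of an auxiliary graph, and runs the whole procedure inside a binary search for $\beta^*$. We show that none of these steps is needed.

### 1.1 Our Results

All three theorems below concern one algorithm: choose $k+1$ vertices by farthest-first traversal and join them by a star. The first implies (1).

**Theorem 1** (Informal version of Theorem 4). *For $V_s=V$, the algorithm achieves reach at least $(\beta^*)^4\alpha_{\min}^2/(81k^8)$.*

The key idea is to charge once for each optimal edge, where [3] pays for each of its two endpoints. For shortest paths this is easy, since a shortest-path tree crosses every edge in at most one direction. In a probabilistic graph the useful direction varies from sample to sample. We therefore explore the optimal graph from a root, and divide one unit of charge between the two directions of an edge according to how often the exploration uses each. Among vertices that are far apart, every vertex needs almost a full unit, and every direction is useful to at most one vertex. So $k$ edges cannot serve $k+1$ such vertices.

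Sections 2 and 3 contain the complete proof of Theorem 1. The remaining sections draw further consequences from the same inequality.

**Theorem 2** (Informal version of Theorem 8). *For $V_s=V$, the algorithm in fact achieves reach at least $(\beta^*)^2\alpha_{\min}^2/(25k^8)$.*

The exponent $2$ was previously known only with a loss of $9^k$, which the inductive method of [3, Section 3.1] does not avoid.

**Theorem 3** (Informal version of Theorem 10). *The algorithm achieves reach $(\beta^*)^4\cdot\mathrm{poly}(\alpha_{\min}/k)$ for an arbitrary source set, and $(\beta^*)^2\cdot\mathrm{poly}(\alpha_{\min}/k)$ for a single source.*

The corresponding exponents in [3, Theorem 2] are $8$ and $4$.

### 1.2 Related work

The algorithm is not new. Farthest-first traversal is due to Gonzalez [7]. Li, McCormick and Simchi-Levi [10] placed a star on $k+1$ cluster centers to reduce the diameter of a graph, obtaining diameter $4D^*+2$ when the optimum is $D^*$. Bilò, Gualà and Proietti [4] improved this to $2D^*+2$.

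Closest to our work are the adaptations of these two analyses to probabilistic graphs in [3, Section 3.1 and Appendix C]. Both lose a factor exponential in $k$, and the authors identify the two-way use of an edge as an obstacle. Our proof can be viewed as a fractional version of the argument of [10] that overcomes this obstacle. Clustering under proximity was studied earlier by Ceccarello et al. [5], who also prove the triangle inequality used below.

Conditioning on an explored set, and then using the independence of the edges outside it, is a standard device in percolation; see Hammersley [8] and Duminil-Copin and Tassion [6]. Our final count follows the usual comparison of a packing with a fractional cover.

## 2 Preliminaries

We use the model of [3]. The graph $G=(V,E)$ is undirected and connected. Every pair $e\in\binom V2$, whether or not it is an edge, has a probability $\alpha_e\in[\alpha_{\min},1]$, where $\alpha_{\min}>0$. A *sample* $\omega\subseteq E$ contains each edge $e$ independently with probability $\alpha_e$. As in [3], algorithms have an oracle for proximities. We abbreviate $\mathcal P_G$ to $\mathcal P$; all its values are positive.

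> **Reach Improvement**
>
> **Input:** A probabilistic graph $G$, a nonempty set $V_s\subseteq V$, and an integer $1\le k\le\binom{|V|}2$.
>
> **Goal:** Maximize $\beta_{G+S}(V_s)$ over sets $S$ of at most $k$ non-edges of $G$.

Harris's inequality [9] says that $\Pr[A\cap B]\ge\Pr[A]\Pr[B]$ whenever the events $A$ and $B$ are preserved by adding edges to the sample. Applied to two connection events, it gives the triangle inequality in any probabilistic graph:

$$\mathcal P(u,v)\ge\mathcal P(u,w)\,\mathcal P(w,v).\tag{2}$$

Fix an optimal solution $S^*$, of value $\beta^*$. It is convenient to make its edges perfectly reliable, so let $\mathcal Q(u,v)$ be the probability that $u$ and $v$ are connected in $\omega\cup S^*$. Then $\mathcal Q\ge\mathcal P_{G+S^*}$, so $\mathcal Q(u,v)\ge\beta^*$ whenever $u\in V_s$. Harris's inequality also gives

$$\mathcal Q(r,y)\ge\mathcal Q(r,b)\,\mathcal P(b,y).\tag{3}$$

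For $e=ab\in S^*$ we have $\mathcal Q(r,a)=\mathcal Q(r,b)$, and we call this value $\mathcal Q(r,e)$.

Finally, for a set $Y$ of at least two vertices, let $s_Y(b)$ be the second largest of the numbers $\mathcal P(b,y)$, $y\in Y$, counted with multiplicity. For $e=ab$, put $s_Y(e)=\max\{s_Y(a),s_Y(b)\}$. Suppose that distinct vertices of $Y$ have proximity at most $\delta$. By (2), the two largest of these numbers have product at most $\delta$. Hence, for all $b\in V$ and $y\in Y$,

$$\mathcal P(b,y)\,s_Y(b)\le\delta\qquad\text{and}\qquad s_Y(b)\le\sqrt\delta.\tag{4}$$

## 3 A Polynomial Approximation for Global Reach Improvement

In this section $V_s=V$.

**Theorem 4.** *There is a polynomial-time algorithm that finds a set $S$ of at most $k$ new edges such that*

$$\beta_{G+S}(V)\ \ge\ \frac{(\beta^*)^4\,\alpha_{\min}^2}{(k^2+k+1)^4}\ \ge\ \frac{(\beta^*)^4\,\alpha_{\min}^2}{81k^8}.$$

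**Remark.** Since $81\le4^4$ and $\alpha_{\min}\le1$, this implies (1) for every $\varepsilon>0$. It is remarked in [3] that $k-1$ edges suffice for (1). We recover that too, in Proposition 11.

The theorem rests on the following structural result. It says that $k$ edges cannot connect a root well to $k+1$ vertices, unless one of these vertices is already close to the root or two of them are close to the same endpoint.

**Theorem 5.** *For every vertex $r$ and every set $Y$ of $k+1$ vertices,*

$$\min_{y\in Y}\mathcal Q(r,y)\ \le\ \sum_{y\in Y}\mathcal P(r,y)\ +\ k\sum_{e\in S^*}\mathcal Q(r,e)\,s_Y(e).$$

### 3.1 The Algorithm

> **Algorithm 1**
>
> 1. Choose any $c_0\in V_s$.
> 2. For $i=1,\dots,k$, let $c_i$ be a vertex $v$ that minimizes $\max_{j<i}\mathcal P(v,c_j)$.
> 3. Return $S=\{c_0c_i: 1\le i\le k,\ c_i\ne c_0\}\setminus E$.

The algorithm makes $O(k|V|)$ oracle calls. For the analysis, run Step 2 once more to obtain $c_{k+1}$, and put

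$$\delta=\max_{j\le k}\mathcal P(c_{k+1},c_j).$$

**Lemma 6.** *The following hold.*

*(i) $\mathcal P(c_i,c_j)\le\delta$ for $0\le j<i\le k+1$. In particular, if $\delta<1$ then $c_0,\dots,c_{k+1}$ are distinct.*

*(ii) $\beta_{G+S}(\{c_0\})\ge\alpha_{\min}\delta$ and $\beta_{G+S}(V)\ge\alpha_{\min}^2\delta^2$.*

*Proof.* By the choice of $c_i$,

$$\mathcal P(c_i,c_j)\le\max_{l<i}\mathcal P(c_i,c_l)\le\max_{l<i}\mathcal P(c_{k+1},c_l)\le\delta.$$

By the choice of $c_{k+1}$, every vertex $v$ has $\mathcal P(v,c_j)\ge\delta$ for some $j\le k$. In $G+S$, the vertex $c_j$ is equal or adjacent to $c_0$. So (2) gives $\mathcal P_{G+S}(c_0,v)\ge\alpha_{\min}\delta$. A second use of (2), through $c_0$, gives the bound for all pairs. ∎

### 3.2 Proofs of Theorems 4 and 5

We first derive the guarantee from the structural result.

*Proof of Theorem 4.* We claim that

$$\beta^*\le(k^2+k+1)\sqrt\delta.\tag{5}$$

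This is trivial if $\delta=1$. Otherwise, apply Theorem 5 with $r=c_0$ and $Y=\{c_1,\dots,c_{k+1}\}$. Its left side is at least $\beta^*$. By Lemma 6(i), (4) and $\mathcal Q\le1$, its right side is at most $(k+1)\delta+k^2\sqrt\delta$. This proves (5), and Lemma 6(ii) finishes the proof. ∎

To prove Theorem 5, we explore $\omega\cup S^*$ from $r$. Let $C(v)$ be the *cluster* of $v$, that is, the vertex set of its component in $(V,\omega)$. Fix an order on $S^*$ and start with $R=C(r)$. While some edge of $S^*$ has exactly one endpoint in $R$, take the first such edge $ab$, with $a\in R$. *Cross* it from $a$ to $b$, and add $C(b)$ to $R$.

Throughout, $R$ is a union of clusters, and at the end it is the component of $r$ in $\omega\cup S^*$. Let $p(a,b)$ be the probability that the exploration crosses from $a$ to $b$. Sums over $(a,b)$ range over both orientations of every edge of $S^*$.

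**Lemma 7** (The Exploration Lemma). *For every $e=ab\in S^*$ and every $y\in V$,*

$$p(a,b)+p(b,a)\le\mathcal Q(r,e),\tag{6}$$

$$\mathcal Q(r,y)\le\mathcal P(r,y)+\sum_{(a,b)}p(a,b)\,\mathcal P(b,y).\tag{7}$$

*Proof.* An edge is crossed at most once, and only if its endpoints are connected to $r$ in $\omega\cup S^*$. This gives (6).

If $y$ is connected to $r$ in $\omega\cup S^*$, then either $y\in C(r)$, or $y\in C(b)$ for some crossing from $a$ to $b$. For (7), it therefore suffices to show that

$$\Pr[\text{the exploration crosses from $a$ to $b$, and }y\in C(b)]\le p(a,b)\,\mathcal P(b,y).$$

For $U\subseteq V$, let $A_U$ be the event that this crossing is made at a moment when $R=U$. These events are disjoint, and their probabilities sum to $p(a,b)$. A cluster is determined by the states of the edges touching it, so $A_U$ depends only on the edges of $G$ that have an endpoint in $U$.

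On $A_U$, we have $b\notin U$, and no edge of $\omega$ leaves $U$. So $y\in C(b)$ requires a path in $\omega$ from $b$ to $y$ that avoids $U$. The existence of such a path depends only on edges with no endpoint in $U$. It is thus independent of $A_U$, and it has probability at most $\mathcal P(b,y)$. Summing over $U$ completes the proof. ∎

*Proof of Theorem 5.* Let $m=\min_{y\in Y}\mathcal Q(r,y)>0$. Divide (7) by $\mathcal Q(r,y)$ and sum over $y\in Y$:

$$k+1\ \le\ \frac1m\sum_{y\in Y}\mathcal P(r,y)\ +\ \sum_{(a,b)}p(a,b)\sum_{y\in Y}\frac{\mathcal P(b,y)}{\mathcal Q(r,y)}.$$

Consider the inner sum for an orientation $(a,b)$ of an edge $e$. Choose one $y\in Y$ that maximizes $\mathcal P(b,y)$. Its term is at most $1/\mathcal Q(r,e)$, by (3). Each of the other $k$ terms is at most $s_Y(e)/m$. By (6), the two orientations of $e$ together contribute at most

$$\mathcal Q(r,e)\left(\frac1{\mathcal Q(r,e)}+\frac{k\,s_Y(e)}m\right)=1+\frac{k\,\mathcal Q(r,e)\,s_Y(e)}m.$$

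Sum over the at most $k$ edges of $S^*$, subtract $k$ from both sides, and multiply by $m$. ∎

This completes the proof of the main theorem of [3].

## 4 A Quadratic Approximation for Global Reach Improvement

The square root in (5) appears because we bounded $\mathcal Q(r,e)$ by $1$. A second application of Theorem 5 removes it. We still assume $V_s=V$.

**Theorem 8.** *Algorithm 1 returns a set $S$ with*

$$\beta_{G+S}(V)\ \ge\ \frac{(\beta^*)^2\,\alpha_{\min}^2}{(k^4+k^3+k^2+k+1)^2}\ \ge\ \frac{(\beta^*)^2\,\alpha_{\min}^2}{25k^8}.$$

We will replace the root by a weighted combination of roots. For $\nu:V\to\mathbb R_{\ge0}$, define

$$\mathcal P(\nu,v)=\sum_r\nu(r)\,\mathcal P(r,v),\qquad \mathcal Q(\nu,v)=\sum_r\nu(r)\,\mathcal Q(r,v).$$

As before, $\mathcal Q(\nu,e)$ denotes the common value at the two endpoints of $e\in S^*$.

**Lemma 9.** *Theorem 5 holds with $\nu$ in place of $r$.*

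*Proof.* This is trivial for $\nu=0$. Otherwise $\mathcal Q(\nu,\cdot)$ is positive. Let $p_r$ be the crossing probabilities for the root $r$, and put $p=\sum_r\nu(r)p_r$. Multiplying (3), (6) and (7) by $\nu(r)$ and summing over $r$ shows that all three hold for $\nu$. The proof of Theorem 5 used only these inequalities and positivity. ∎

*Proof of Theorem 8.* By Lemma 6(ii), it suffices to show that

$$\beta^*\le(k^4+k^3+k^2+k+1)\,\delta.$$

We may assume that $\delta<1$, so that $X=\{c_0,\dots,c_{k+1}\}$ has $k+2$ elements. Note that $s_Y\le s_X$ for every $(k+1)$-element subset $Y$ of $X$.

For each $e\in S^*$, choose an endpoint $h_e$ with $s_X(h_e)=s_X(e)$. Let $\nu$ place weight $k\,s_X(e)$ on $h_e$, adding the weights when endpoints coincide. By (4),

$$\mathcal P(\nu,x)\le k^2\delta\quad(x\in X),\qquad\mathcal Q(\nu,v)\le\sum_r\nu(r)\le k^2\sqrt\delta\quad(v\in V).\tag{8}$$

For each $z\in X$, Theorem 5 with $r=z$ and $Y=X\setminus\{z\}$ gives

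$$\beta^*\ \le\ (k+1)\delta+k\sum_{e\in S^*}\mathcal Q(z,e)\,s_X(e)\ =\ (k+1)\delta+\mathcal Q(\nu,z).$$

On the other hand, Lemma 9 with $Y=X\setminus\{c_0\}$, together with (8) and (4), gives some $z\in X$ with

$$\mathcal Q(\nu,z)\ \le\ (k+1)k^2\delta+k\cdot k\cdot k^2\sqrt\delta\cdot\sqrt\delta\ =\ (k^4+k^3+k^2)\,\delta.$$

Combining the last two bounds proves the theorem. ∎

## 5 Generalizing the Analysis

The proof of (5) used the optimal solution only through the connections of the single vertex $c_0$. It therefore applies to every source set.

**Theorem 10.** *Let $\beta^*$ be the optimum for an arbitrary source set $V_s$. Algorithm 1 returns a set $S$ with*

$$\beta_{G+S}(V_s)\ge\frac{(\beta^*)^4\,\alpha_{\min}^2}{(k^2+k+1)^4}.$$

*If $|V_s|=1$, then*

$$\beta_{G+S}(V_s)\ge\frac{(\beta^*)^2\,\alpha_{\min}}{(k^2+k+1)^2}.$$

*Proof.* Since $c_0\in V_s$, we have $\mathcal Q(c_0,y)\ge\beta^*$ for all $y$. So (5) holds with the same proof, and both bounds follow from Lemma 6(ii). ∎

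Finally, we obtain (1) with one edge to spare. To choose the root, we borrow from [3] the observation that proximity drops by at most a factor $\alpha_{\min}$ along an edge.

**Proposition 11.** *Let $V_s=V$, and let $\beta^*$ be the optimum for budget $k$. Algorithm 1, run with budget $k-1$, achieves reach at least $(\beta^*)^4\alpha_{\min}^4/(81k^8)$.*

*Proof.* Lemma 6 holds for every budget, including $0$. With budget $k-1$, it gives a number $\delta$ and vertices $c_0,\dots,c_k$ with pairwise proximities at most $\delta$, such that the reach achieved is at least $\alpha_{\min}^2\delta^2$. Put $\tau=\sqrt{\delta/\alpha_{\min}}$, so that $\delta\le\sqrt\delta\le\tau$. Since the reach is at least $\alpha_{\min}^4\tau^4$, it suffices to show that $\beta^*\le(k^2+k+1)\tau$.

We may assume that $\tau<1$, so that $Y=\{c_0,\dots,c_k\}$ has $k+1$ elements. On a path in $G$ from $c_0$ to $c_1$, let $r$ be the first vertex with $\mathcal P(c_0,r)\le\tau$. Then $r\ne c_0$, and applying (2) through the preceding vertex gives $\mathcal P(c_0,r)\ge\alpha_{\min}\tau$. For $y\in Y\setminus\{c_0\}$, (2) now yields

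$$\mathcal P(r,y)\le\frac{\mathcal P(c_0,y)}{\mathcal P(c_0,r)}\le\frac{\delta}{\alpha_{\min}\tau}=\tau.$$

So $\mathcal P(r,y)\le\tau$ for every $y\in Y$. Theorem 5 and (4) give $\beta^*\le(k+1)\tau+k^2\sqrt\delta\le(k^2+k+1)\tau$. ∎

## References

[1] A. Bashardoust, S. Friedler, C. Scheidegger, B. D. Sullivan and S. Venkatasubramanian. Reducing access disparities in networks using edge augmentation. *ACM FAccT*, 2023.

[2] J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. *Journal of Applied Probability* 22 (1985), 556–569.

[3] A. Bhaskara, A. Crane, S. Jain, M. M. H. U. Mazumder, B. D. Sullivan and P. Yalamanchili. Optimizing probabilistic propagation in graphs by adding edges. arXiv:2407.02624.

[4] D. Bilò, L. Gualà and G. Proietti. Improved approximability and non-approximability results for graph diameter decreasing problems. *Theoretical Computer Science* 417 (2012), 12–22.

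[5] M. Ceccarello, C. Fantozzi, A. Pietracaprina, G. Pucci and F. Vandin. Clustering uncertain graphs. arXiv:1612.06675.

[6] H. Duminil-Copin and V. Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Communications in Mathematical Physics* 343 (2016), 725–745.

[7] T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoretical Computer Science* 38 (1985), 293–306.

[8] J. M. Hammersley. Percolation processes: lower bounds for the critical probability. *Annals of Mathematical Statistics* 28 (1957), 790–795.

[9] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56 (1960), 13–20.

[10] C.-L. Li, S. T. McCormick and D. Simchi-Levi. On the minimum-cardinality-bounded-diameter and the bounded-cardinality-minimum-diameter edge addition problems. *Operations Research Letters* 11 (1992), 303–308.
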